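\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Real}{Re}

\title[A gradient formula in $tt^*$-geometry]{The renormalization group flow of $tt^*$-geometry is a K\"ahler gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

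\begin{document}

\begin{abstract}
The chiral couplings of a two-dimensional $N=(2,2)$ theory form a complex manifold carrying a solution of the $tt^*$-equations, and the renormalization group acts on this manifold through the Euler field. We prove that if the flow exists for all positive times, then it is the gradient flow of $\frac12\Tr Q^2$, where $Q$ is the new supersymmetric index. The metric is K\"ahler, is given by an explicit local formula, and degenerates only in directions where the Higgs field is normal. This solves the gradient flow problem for $tt^*$-geometry, without perturbation theory and without assuming a mass gap. As applications we bound the anomalous dimensions at every scale, linearize the flow at its fixed points, and show that the space of relevant deformations of a quasihomogeneous singularity has a canonical K\"ahler metric of finite volume.
\end{abstract}

\maketitle

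\section{Introduction}

The renormalization group moves the coupling constants of a quantum field theory along a vector field. A question going back to Wallace and Zia \cite{WZ} is whether this vector field is the gradient of an intrinsic function with respect to an intrinsic, positive definite metric. In two dimensions, Zamolodchikov \cite{Zam} found a function that decreases along the flow and equals the central charge at fixed points, and he verified the gradient property to leading order near a fixed point. The formulas of Osborn \cite{Osb} and of Friedan and Konechny \cite{FK10} go beyond this order, but they contain an antisymmetric tensor in addition to the metric. Freedman, Headrick and Lawrence observed that Zamolodchikov's metric fails at higher order and asked whether a different metric works \cite[\S2.3]{FHL}. An exact gradient formula is known for boundary flows \cite{FK04}, and recent work gives gradient formulas for bulk flows in perturbation theory \cite{BPS,Ree}. Outside perturbation theory the problem is open; see \cite[\S8]{HMS} for a current discussion.

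For theories with $N=(2,2)$ supersymmetry the problem has a precise mathematical form. Cecotti and Vafa \cite{CV91} showed that the vacua form a harmonic bundle over the complex manifold of chiral couplings. This bundle has a hermitian endomorphism $Q$, the \emph{new supersymmetric index} of \cite{CFIV}, and the renormalization group acts by a holomorphic vector field, the \emph{Euler field}. The resulting \emph{$tt^*$-geometry} was axiomatized by Hertling \cite{Her03}, and by a theorem of Sabbah \cite{Sab} it exists for all tame functions on affine manifolds. Since $Q$ is stationary at conformal points and determines the central charge there, Cecotti and Vafa proposed it as a substitute for Zamolodchikov's function \cite{CV91,CV93}. To our knowledge, no gradient formula with a positive metric was known in this setting.

In this paper we establish such a formula for every $tt^*$-structure whose flow exists for all positive times. We prove:
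\begin{enumerate}
\item that the Euler flow is the gradient flow of $\frac12\Tr Q^2$ for an explicit K\"ahler metric;
\item that the matrix of anomalous dimensions is self-adjoint and obeys the unitarity bound at every scale;
\item that for Landau--Ginzburg models this metric is uniquely determined by the gradient property and has finite volume.
\end{enumerate}
We now formulate each of these in turn.

\subsection{The gradient formula}
A $tt^*$-structure on a complex manifold $M$ is a harmonic bundle $(H,h,C)$ with Higgs field $C$, together with two endomorphisms $U$ and $Q=Q^*$ (see Definition \ref{def:tt}). An Euler field is a holomorphic vector field $E$ with $C_E=-U$. We write $\phi_t$ for the flow of $v=E+\overline E$, and we call the structure \emph{infrared complete} if $\phi_t$ is defined on all of $M$ for every $t\geq0$. For $X,Y\in T^{1,0}M$, set
\begin{equation}\label{eq:cG}
c=\tfrac12\Tr Q^2\ ,\qquad G(X,Y)=\Tr\bigl([C_X,Q]\,C_Y^*\bigr)\ .
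\end{equation}
Then $G$ is a hermitian form. Its sign is not controlled by the $tt^*$-equations alone (see Example \ref{ex:strip}).

\begin{Theorem}[{\sc Gradient formula}]\label{thm:gradient}
Let $M$ carry an infrared complete $tt^*$-structure. Then:
\begin{enumerate}
\item the $(1,1)$-form of $G$ is closed, and $Xc=-G(X,E)$ for all $X\in T^{1,0}M$;
\item $G(X,X)\geq0$, with equality if and only if $C_X$ is normal;
\item the rank of $G$ is constant along each trajectory.
\end{enumerate}
In particular, the set
$$
M^\circ=\{p\in M\mid C_X \text{ is not normal for any nonzero } X\in T_p^{1,0}M\}
$$
is open and invariant under the flow, $G$ is a K\"ahler metric on $M^\circ$, and there
$$
v=-\grad c\ .
$$
\end{Theorem}

Some degeneracy is unavoidable, since adding a constant to a superpotential changes neither $h$ nor $Q$. The next result shows that $G$ can fail to be a metric only because of redundant parameters of this kind, or because the space of vacua decomposes.

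\begin{Corollary}\label{cor:nondegenerate}
In the situation of Theorem \ref{thm:gradient}, a point $p$ lies in $M^\circ$ in each of the following cases:
\begin{enumerate}
\item the map $X\mapsto C_X$ from $T_p^{1,0}M$ to $\End(H_p)/\C\cdot\mathrm{id}$ is injective, and no proper nonzero subspace of $H_p$ is preserved by $Q$ and by all the $C_X$ and $C_X^*$;
\item the closure of the trajectory through $p$ contains a point at which $X\mapsto C_X$ is injective with nilpotent values.
\end{enumerate}
\end{Corollary}

The second case covers the trajectories issuing from a conformal point with a local chiral ring, once the constant term of the superpotential is fixed.

\subsection{Anomalous dimensions and fixed points}
Let $\nabla$ be the Levi-Civita connection of $G$ on $M^\circ$, and let $\gamma=\nabla E\in\End(T^{1,0}M^\circ)$. At a zero of $E$ this is the linearization of the flow. Its eigenvalues there are written $1-q$, where $q$ is the charge of the perturbing field, and the unitarity bound is the inequality $q>0$. The bound persists away from the fixed points.

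\begin{Theorem}[{\sc Anomalous dimensions}]\label{thm:dimensions}
Let $M$ carry an infrared complete $tt^*$-structure. Then on $M^\circ$:
\begin{enumerate}
\item $\gamma$ is self-adjoint, and at every point its eigenvalues are less than $1$;
\item $i(E-\overline E)$ is a Killing field with Hamiltonian $c$;
\item near each zero of $E$ there are holomorphic coordinates in which $E=\sum_j\gamma_js_j\partial_{s_j}$ with $\gamma_j\in\R$, and $c$ is a Morse--Bott function whose indices are even.
\end{enumerate}
\end{Theorem}

Thus the flow has no complex exponents and no resonant terms. No Frobenius structure on $M$ is assumed here.

\subsection{Landau--Ginzburg models}
Let $f\in\C[x_1,\dots,x_n]$ be quasihomogeneous of degree $1$ for rational weights $w_k\in(0,\frac12]$, with an isolated critical point. Let $\mu\geq 2$ be its Milnor number and set $\hat c=\sum_k(1-2w_k)$, so that the central charge of the model is $3\hat c$. Choose a monomial basis of the Jacobian algebra, and let $m_1,\dots,m_d$ be those of its members whose degrees $q_j$ satisfy $0<q_j<1$. The \emph{relevant deformations} of $f$ are
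\begin{equation}\label{eq:family}
F_s=f+s_1m_1+\dots+s_dm_d\ ,\qquad s\in\C^d\ .
\end{equation}
They define a $tt^*$-structure on $\C^d$ with Euler field $E=\sum_j(1-q_j)s_j\partial_{s_j}$.

\begin{Theorem}[{\sc Landau--Ginzburg models}]\label{thm:LG}
For the family \eqref{eq:family}:
\begin{enumerate}
\item $c(0)=\mu\hat c/24$;
\item $G$ is a K\"ahler metric on all of $\C^d$, and it is the only K\"ahler metric for which $v=-\grad c$;
\item the volume of $G$ is finite, and
$$
\Vol(\C^d,G)\leq\frac1{d!}\prod_{j=1}^d\frac{\pi\mu\hat c}{12(1-q_j)}\ .
$$
\end{enumerate}
\end{Theorem}

By (1), the multiple $72c/\mu$ of our potential equals the central charge at the conformal point, as Zamolodchikov's function does. Of course a diagonal linear vector field is the gradient of many functions. The content of the theorem is that the function is $\frac12\Tr Q^2$, which at each point depends only on the theory at that point.

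\begin{Remark}
The form $\Tr(C_XC_Y^*)$ and its relation to the $\tau$-function were studied by Cecotti and Vafa \cite{CV93}, and its curvature by David and Hertling \cite{DH}. The identities in Theorem \ref{thm:gradient} (1) are formal consequences of the $tt^*$-equations, in the spirit of \cite{CV93}. The main point of this paper is the positivity in (2). We obtain it by combining a convexity property along trajectories with Simpson's estimate \cite{Sim} for the Higgs field, applied on discs that are carried along by the flow.
\end{Remark}

\begin{Remark}
These results concern the flow seen by $tt^*$-geometry, which is the flow of the chiral couplings. They say nothing about $D$-terms or about theories without supersymmetry, and for those the gradient flow problem remains open. Also, $G$ differs in general from Zamolodchikov's metric.
\end{Remark}

\section{$tt^*$-structures}\label{sec:tt}

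\subsection{The $tt^*$-equations}
Let $(H,h)$ be a hermitian holomorphic vector bundle of rank $r$ on a complex manifold $M$, with Chern connection $D=D'+D''$. A star denotes the $h$-adjoint. On $\End(H)$ we use the inner product $\langle A,B\rangle=\Tr(AB^*)$, for which
\begin{equation}\label{eq:adjoint}
\langle[S,A],B\rangle=\langle A,[S^*,B]\rangle\ .
\end{equation}

\begin{Definition}\label{def:tt}
A \emph{$tt^*$-structure} on $(H,h)$ consists of a holomorphic $\End(H)$-valued $1$-form $C$, a holomorphic endomorphism $U$, and a smooth hermitian endomorphism $Q$, satisfying
\begin{gather}
C\wedge C=0\ ,\qquad DC=0\ ,\qquad D^2=-(C\wedge C^*+C^*\wedge C)\ ,\label{eq:harmonic}\\
[C,U]=0\ ,\qquad D'U=[C,Q]-C\ ,\qquad D'Q=-[C,U^*]\ .\label{eq:integrable}
\end{gather}
\end{Definition}

The equations \eqref{eq:harmonic} say that $(H,h,C)$ is a harmonic bundle. Together with \eqref{eq:integrable} they express the flatness of the connection
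\begin{equation}\label{eq:flat}
D+z^{-1}C+zC^*+\Bigl(z^{-1}U-Q+\frac w2-zU^*\Bigr)\frac{dz}z
\end{equation}
over $\C^*\times M$, where the constant $w$ is called the weight. Every variation of pure polarized TERP-structures gives rise to a $tt^*$-structure \cite[Thm.\ 2.19]{Her03}; our signs are those of \cite[\S3]{HS08}. Such a variation also has a real structure, which we will not need.

\subsection{The Euler flow}
\begin{Definition}
An \emph{Euler field} is a holomorphic vector field $E$ on $M$ with $C_E=-U$. A $tt^*$-structure with an Euler field is \emph{infrared complete} if every integral curve of $v=E+\overline E$ exists for all positive times.
\end{Definition}

From now on an Euler field is fixed. Its flow $\phi_t$ consists of holomorphic maps with invertible differential. For a Landau--Ginzburg model, $\phi_t$ multiplies the superpotential by $e^t$ up to a change of variables. Infrared completeness is then the requirement that the family contain, with each theory, the same theory at all longer distances.

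\subsection{Three hermitian forms}
For $X,Y\in T^{1,0}M$, define
\begin{align*}
g(X,Y)&=\langle C_X,C_Y\rangle\ ,\\
G(X,Y)&=-\langle[Q,C_X],C_Y\rangle\ ,\\
P(X,Y)&=\langle[Q,C_X],[Q,C_Y]\rangle+\langle[U^*,C_X],[U^*,C_Y]\rangle\ .
\end{align*}
The forms $g$ and $P$ are hermitian and positive semidefinite, and we call $g$ the \emph{Hodge metric}. The form $G$ is the one in \eqref{eq:cG}. It is hermitian by \eqref{eq:adjoint}, and cyclicity of the trace gives
\begin{equation}\label{eq:G-trace}
G(X,Y)=\Tr\bigl(Q\,[C_Y^*,C_X]\bigr)\ .
\end{equation}
In local coordinates, the $(1,1)$-form of $G$ is $\omega=i\sum G(\partial_j,\partial_k)\,ds_j\wedge d\bar s_k$. The associated symmetric form takes the value $2\Real G(X,Y)$ on the real vectors $X+\overline X$ and $Y+\overline Y$. Gradients and volumes refer to this normalization.

\begin{Example}
A polarized variation of Hodge structure is a $tt^*$-structure with $U=0$, where $Q$ is the grading operator. It is infrared complete with $E=0$. By \eqref{eq:integrable} we have $[C,Q]=C$, so $g=G=P$. By \eqref{eq:harmonic} and \eqref{eq:G-trace}, $\omega$ is a constant multiple of $\Tr(QD^2)$. In this case the positivity of $G$ is Griffiths' positivity of the weighted sum of the Chern forms of the Hodge bundles \cite{Gri}.
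\end{Example}

\section{Variation along a trajectory}\label{sec:variation}

This section is local, and infrared completeness is not assumed.

\subsection{The Lax equations}
Fix $p\in M$ and $X\in T_p^{1,0}M$, and set
\begin{equation}\label{eq:A}
X_t=e^{-t}\,d\phi_t(X)\ ,\qquad A(t)=C_{X_t}\ .
\end{equation}
We trivialize $H$ along the trajectory $t\mapsto\phi_t(p)$ by a $D$-parallel unitary frame. Then $U$, $Q$ and $A$ are matrix valued functions of $t$, and a dot denotes their derivative.

\begin{Lemma}\label{lem:lax}
We have $[U,A]=0$ and
\begin{equation}\label{eq:lax}
\dot U=U+[Q,U]\ ,\qquad \dot Q=2[U,U^*]\ ,\qquad \dot A=[Q,A]\ .
\end{equation}
In particular, the eigenvalues of $A(t)$ do not depend on $t$.
\end{Lemma}

\begin{proof}
The relation $[U,A]=0$ is part of \eqref{eq:integrable}. Since $C_E=-U$, the same equations give $D_EU=U+[Q,U]$ and $D_EQ=[U,U^*]$. Also $D_{\overline E}U=0$ and $D_{\overline E}Q=(D_EQ)^*=[U,U^*]$. This proves the first two formulas.

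For the third, choose a holomorphic disc $\iota$ in $M$ with $\iota(0)=p$ and $\iota'(0)=X$, and put $\Gamma(t,s)=\phi_t(\iota(s))$. As $\Gamma$ is holomorphic in $s$, the vector $\Gamma_*\partial_s$ has type $(1,0)$. Let $B=C(\Gamma_*\partial_s)$, and note that $C(\Gamma_*\partial_t)=C_E=-U$. Evaluating $\Gamma^*(DC)=0$ on the pair $(\partial_t,\partial_s)$ and using \eqref{eq:integrable}, we find
$$
D_tB=-D_sU=B+[Q,B]\ .
$$
Since $A(t)=e^{-t}B(t,0)$, this gives $\dot A=[Q,A]$. It follows that $\Tr A^k$ is constant for every $k$.
\end{proof}

\begin{Lemma}\label{lem:linear}
The commutators $V=[Q,A]$ and $W=[U^*,A]$ satisfy
\begin{equation}\label{eq:linear}
\dot V=[Q,V]+2[U,W]\ ,\qquad \dot W=W-[Q,W]+2[U^*,V]\ .
\end{equation}
Hence $P(X_t,X_t)=|V|^2+|W|^2$ vanishes either for all $t$ or for no $t$.
\end{Lemma}

\begin{proof}
By the Jacobi identity and $[U,A]=0$,
$$
[[U,U^*],A]=[U,W]\ ,\qquad [[Q,U^*],A]=[Q,W]-[U^*,V]\ .
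$$
The adjoint of the first equation in \eqref{eq:lax} is $\dot U^*=U^*-[Q,U^*]$. Now differentiate $V$ and $W$ and substitute. The last assertion holds because \eqref{eq:linear} is a homogeneous linear system for $(V,W)$.
\end{proof}

\subsection{First and second variation of the Hodge metric}

\begin{Proposition}\label{prop:variation}
Along every trajectory,
\begin{equation}\label{eq:variation}
\frac d{dt}\,g(X_t,X_t)=-2G(X_t,X_t)\ ,\qquad \frac d{dt}\,G(X_t,X_t)=-2P(X_t,X_t)\ .
\end{equation}
Equivalently, $\Lie_vg=2g-2G$ and $\Lie_vG=2G-2P$.
\end{Proposition}

\begin{proof}
We have $g(X_t,X_t)=|A|^2$ and $G(X_t,X_t)=-\langle V,A\rangle$, and the latter is real. Since $\dot A=V$, the first formula follows. By \eqref{eq:linear} and \eqref{eq:adjoint},
$$
\frac d{dt}\langle V,A\rangle=\langle[Q,V],A\rangle+2\langle[U,W],A\rangle+|V|^2=2|V|^2+2|W|^2\ ,
$$
which is the second. The statements about Lie derivatives follow from $d\phi_t(X)=e^tX_t$.
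\end{proof}

\begin{Proposition}\label{prop:identities}
The form $\omega$ is closed, and $Xc=-G(X,E)$ for all $X\in T^{1,0}M$. Moreover,
\begin{equation}\label{eq:cartan}
\omega\bigl(i(E-\overline E),\,\cdot\,\bigr)=dc\ ,\qquad \Lie_v\omega=-2i\partial\dbar c\ .
\end{equation}
\end{Proposition}

\begin{proof}
The $(1,1)$-form of $g$ is $\Omega=i\Tr(C\wedge C^*)$, and it is closed because $DC=0$ and $DC^*=0$. The flow is holomorphic, so Proposition \ref{prop:variation} gives $\omega=\Omega-\frac12\Lie_v\Omega$. Thus $\omega$ is closed. Next, by \eqref{eq:integrable} and \eqref{eq:G-trace},
$$
Xc=\Tr(Q\,D_XQ)=-\Tr\bigl(Q[C_X,U^*]\bigr)=\Tr\bigl(Q[C_X,C_E^*]\bigr)=-G(X,E)\ .
$$
This identity and its conjugate say that $\omega(\overline E,\cdot)=i\partial c$ and $\omega(E,\cdot)=-i\dbar c$. The first equation in \eqref{eq:cartan} is immediate, and the second follows from Cartan's formula and $d\omega=0$.
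\end{proof}

\begin{Example}\label{ex:strip}
Let $(U(t),Q(t))$, $t\in I$, be a maximal solution of the first two equations in \eqref{eq:lax}, with $Q$ hermitian. On the trivial hermitian bundle over the strip $\{\sigma=t+i\vartheta\mid t\in I\}$, set
$$
D=d+iQ(t)\,d\vartheta\ ,\qquad U=e^{i\vartheta}U(t)\ ,\qquad Q=Q(t)\ ,\qquad C=-U\,d\sigma\ .
$$
Substitution in \eqref{eq:harmonic} and \eqref{eq:integrable} shows that this is a $tt^*$-structure with Euler field $E=\partial_\sigma$. The initial values of $U$ and $Q$ are arbitrary, so $G(E,E)=\Tr(Q[U^*,U])$ can be negative. Hence Theorem \ref{thm:gradient} (2) fails without infrared completeness. For these examples the hypothesis is in fact necessary. If $G\geq0$, then $c$ is nonincreasing in $t$, so $Q$ is bounded in forward time. Then $U$ grows at most exponentially, and $I$ is unbounded above.
\end{Example}

\section{Positivity}\label{sec:positivity}

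By \eqref{eq:variation}, $g(X_t,X_t)$ is a convex function of $t$ whose slope at $t=0$ is $-2G(X,X)$. It therefore suffices to bound this function as $t\to\infty$.

\subsection{An estimate on discs}
For an $r\times r$ matrix $B$ with eigenvalues $b_1,\dots,b_r$, let $\nu(B)=\sum_j|b_j|^2$. This is a continuous function of $B$. Set $\kappa=\sqrt{(r^3-r)/12}$. The following is due to Schur and Henrici \cite{Hen}.

\begin{Lemma}\label{lem:henrici}
We have $0\leq|B|^2-\nu(B)\leq\kappa\,|[B,B^*]|$, and $|B|^2=\nu(B)$ if and only if $B$ is normal.
\end{Lemma}

\begin{proof}
Choose a unitary basis in which $B$ is upper triangular. Then $|B|^2-\nu(B)=\sum_{j<k}|B_{jk}|^2$. This is nonnegative, and if it vanishes then $B$ is diagonal. Let $\Lambda$ be the diagonal matrix with entries $\frac{r+1}2-j$, so that $|\Lambda|=\kappa$. Then
$$
\sum_{j<k}|B_{jk}|^2\leq\sum_{j<k}(k-j)|B_{jk}|^2=\langle[\Lambda,B],B\rangle=\Tr\bigl(\Lambda[B,B^*]\bigr)\leq\kappa\,|[B,B^*]|\ .
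$$
This proves the upper bound, and with it the remaining implication.
\end{proof}

The next statement is a form of Simpson's main estimate \cite{Sim}, which rests on Ahlfors' proof of the Schwarz lemma. We include the argument because we need the coefficient of the first term to be exactly $1$.

\begin{Proposition}\label{prop:disc}
Let $B$ be a holomorphic endomorphism of a hermitian holomorphic bundle of rank $r$ over a neighborhood of the disc $\{|s|\leq\rho\}$. Suppose that the Chern connection satisfies $[D_s,D_{\bar s}]=-[B,B^*]$. Then
$$
|B(0)|^2\leq\max_{|s|\leq\rho}\nu(B(s))+\frac{6\kappa^2}{\rho^2}\ .
$$
\end{Proposition}

\begin{proof}
For $r=1$ there is nothing to prove, so assume $\kappa>0$. Since $D_{\bar s}B=0$, the curvature equation gives $D_{\bar s}D_sB=[[B,B^*],B]$, and so
$$
\partial_s\partial_{\bar s}|B|^2=|D_sB|^2+|[B,B^*]|^2\ .
$$
Let $u=|B|^2-\max\nu(B)$. By Lemma \ref{lem:henrici}, $\partial_s\partial_{\bar s}u\geq\kappa^{-2}u^2$ wherever $u\geq0$. On the open disc, the function $u_0=6\kappa^2\rho^2(\rho^2-|s|^2)^{-2}$ satisfies
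$$
\partial_s\partial_{\bar s}u_0=6\kappa^2\rho^2\,\frac{2\rho^2+4|s|^2}{(\rho^2-|s|^2)^4}\leq\kappa^{-2}u_0^2\ ,
$$
and it tends to infinity at the boundary. If $u>u_0$ somewhere, then $u-u_0$ has a positive interior maximum. At that point
$$
0\geq\partial_s\partial_{\bar s}(u-u_0)\geq\kappa^{-2}(u^2-u_0^2)>0\ ,
$$
a contradiction. Hence $u(0)\leq u_0(0)=6\kappa^2/\rho^2$.
\end{proof}

\subsection{The infrared limit}
For the rest of this section the $tt^*$-structure is infrared complete.

\begin{Proposition}\label{prop:limit}
For every $X\in T^{1,0}M$, we have $\lim_{t\to\infty}g(X_t,X_t)=\nu(C_X)$.
\end{Proposition}

\begin{proof}
Let $\iota$, $\Gamma$ and $B$ be as in the proof of Lemma \ref{lem:lax}, with $\iota$ defined for $|s|<\rho_0$. By infrared completeness, $\Gamma(t,s)$ is defined on this same disc for every $t\geq0$. Fix $t$ and $\rho<\rho_0$. The map $\Gamma(t,\cdot)$ is holomorphic and pulls $C$ back to $B(t,\cdot)\,ds$. So by \eqref{eq:harmonic}, $B(t,\cdot)$ satisfies the hypothesis of Proposition \ref{prop:disc}.

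Lemma \ref{lem:lax}, applied to the vector $\iota'(s)$, shows that the eigenvalues of $e^{-t}B(t,s)$ are those of $C_{\iota'(s)}$. Dividing the estimate of Proposition \ref{prop:disc} by $e^{2t}$, and using Lemma \ref{lem:henrici} for the lower bound, we obtain
$$
\nu(C_X)\leq|A(t)|^2\leq\max_{|s|\leq\rho}\nu\bigl(C_{\iota'(s)}\bigr)+\frac{6\kappa^2}{\rho^2}\,e^{-2t}\ .
$$
Now let $t\to\infty$, and then $\rho\to0$.
\end{proof}

\begin{Corollary}\label{cor:integrals}
For every $X\in T^{1,0}M$,
\begin{align}
G(X,X)&=2\int_0^\infty P(X_t,X_t)\,dt\ ,\label{eq:G-integral}\\
|C_X|^2-\nu(C_X)&=2\int_0^\infty G(X_t,X_t)\,dt\ .\label{eq:g-integral}
\end{align}
\end{Corollary}

\begin{proof}
By \eqref{eq:variation}, the function $N(t)=g(X_t,X_t)$ has derivatives $N'=-2G(X_t,X_t)$ and $N''=4P(X_t,X_t)\geq0$. By Proposition \ref{prop:limit} it tends to $\nu(C_X)$. The derivative of a convex function with a finite limit at infinity tends to $0$. Integrating $N''$ and $N'$ over $[0,\infty)$ gives the two formulas.
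\end{proof}

\begin{Corollary}\label{cor:kernel}
The form $G$ is positive semidefinite, and for $X\in T^{1,0}M$ the following are equivalent:
\begin{enumerate}
\item $G(X,X)=0$;
\item $P(X,X)=0$;
\item $C_X$ commutes with $Q$;
\item $C_X$ is normal.
\end{enumerate}
\end{Corollary}

\begin{proof}
Semidefiniteness and (1)$\Rightarrow$(2) follow from \eqref{eq:G-integral}, whose integrand is continuous and nonnegative. The implications (2)$\Rightarrow$(3)$\Rightarrow$(1) hold by definition, and (4)$\Rightarrow$(1) follows from \eqref{eq:G-trace}. Finally, assume (1). The function $G(X_t,X_t)$ is nonnegative, and it is nonincreasing by \eqref{eq:variation}, so it vanishes for all $t\geq0$. Then $|C_X|^2=\nu(C_X)$ by \eqref{eq:g-integral}, and $C_X$ is normal by Lemma \ref{lem:henrici}.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Part (1) is contained in Proposition \ref{prop:identities}, and part (2) in Corollary \ref{cor:kernel}. That corollary also shows that $G$ and $P$ have the same kernel. By Lemma \ref{lem:linear}, $d\phi_t$ maps the kernel of $P$ at $p$ isomorphically onto the kernel of $P$ at $\phi_t(p)$. This proves (3). By (2), $M^\circ$ is the set where $G$ is positive definite. It is therefore open, and it is a union of trajectories by (3). On $M^\circ$, part (1) says that $G$ is K\"ahler and that $dc(X+\overline X)=-2\Real G(X,E)$, that is, $v=-\grad c$.
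\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nondegenerate}]
In case (1), suppose $C_X$ is normal. It commutes with $Q$ by Corollary \ref{cor:kernel}, and with every $C_Y$ since $C\wedge C=0$. As $C_X^*$ is a polynomial in $C_X$, it too commutes with every $C_Y$, and so $C_X$ commutes with every $C_Y^*$. The eigenspaces of $C_X$ are thus preserved by all these operators. Hence $C_X$ is scalar and $X=0$.

In case (2), the given point lies in $M^\circ$, since a normal nilpotent matrix is zero. As $M^\circ$ is open, it meets the trajectory through $p$, and then it contains that trajectory by Theorem \ref{thm:gradient} (3).
\end{proof}

The argument in case (2), which spreads a property from a neighborhood of a fixed point along a contracting flow, is a familiar one for $\C^*$-actions; compare \cite[\S4.1]{CW}.

\begin{proof}[Proof of Theorem \ref{thm:dimensions}]
Let $Y$ be a local holomorphic vector field. Since $G$ is K\"ahler, $\nabla$ is its Chern connection. Differentiating $G(E,Y)=-\overline Yc$ along $X$ therefore gives
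$$
G(\gamma X,Y)=-\partial\dbar c\,(X,\overline Y)\ .
$$
By \eqref{eq:cartan} the right hand side is $\frac12(\Lie_vG)(X,Y)$, so Proposition \ref{prop:variation} yields
$$
G(\gamma X,Y)=G(X,Y)-P(X,Y)\ .
$$
The form $P$ is hermitian, and it is positive definite on $M^\circ$ by Corollary \ref{cor:kernel}. This proves (1).

By \eqref{eq:cartan}, the field $i(E-\overline E)$ is Hamiltonian with Hamiltonian $c$. Its flow preserves both $\omega$ and the complex structure, so it is a Killing field. This is (2).

Part (3) now follows by a classical argument (cf.\ \cite{Fra}). Let $E(p)=0$. The flow of $i(E-\overline E)$ preserves a small geodesic ball about $p$, and $\exp_p$ conjugates it to the unitary group $e^{it\gamma_p}$ on $T_p^{1,0}M$. The closure $T$ of this group is a compact torus. It acts on the ball by locally uniform limits of holomorphic maps, hence holomorphically. Shrinking the ball, choose a holomorphic chart $\zeta$ on it with values in $T_p^{1,0}M$, with $\zeta(p)=0$ and $d\zeta_p=\mathrm{id}$. The average $\int_Tk^{-1}\circ\zeta\circ k\,dk$ is a $T$-equivariant holomorphic chart near $p$. In this chart $E$ is the linear field $\gamma_p$, which is diagonalizable with real eigenvalues by (1).

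In particular the critical set of $c$, which is the zero set of $E$, is near $p$ a submanifold with tangent space $\ker\gamma_p$. Since $\grad c=-v$, the Hessian of $c$ at $p$ is represented by $-\gamma_p$. So $c$ is Morse--Bott, and its indices are even because $\gamma_p$ is complex linear.
\end{proof}

\section{Landau--Ginzburg models}\label{sec:LG}

We return to the family \eqref{eq:family}. The monomials $m_j$ have smaller degree than $f$, so $|dF_s(x)|\to\infty$ as $|x|\to\infty$, locally uniformly in $s$. Thus each $F_s$ is a tame polynomial, and its Jacobian algebra $\Jac(F_s)$ has dimension $\mu$. The oscillating integrals $\int e^{-F_s/z}\,a(x)\,dx$, with $a$ a polynomial, define a variation of TERP-structures of weight $n$ (\cite[\S8]{Her03}, \cite{DS}), and Sabbah \cite{Sab} proved that the TERP-structure of a tame function is pure and polarized; see also \cite[\S11]{HS07}. In the language of Section \ref{sec:tt}, these results read as follows.

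\begin{Theorem}[Hertling, Douai--Sabbah, Sabbah]\label{thm:existence}
There is a $tt^*$-structure on $\C^d$ with fibers $H_s=\Jac(F_s)\,dx$, for which \eqref{eq:flat}, with $w=n$, is the Gauss--Manin connection on the Fourier--Laplace transform of the Brieskorn lattice. The endomorphism $U$ is multiplication by $F_s$, and $C_{\partial_{s_j}}$ is multiplication by $-m_j$.
\end{Theorem}

Euler's identity gives
$$
F_s-\sum_kw_kx_k\,\partial_{x_k}F_s=\sum_j(1-q_j)s_jm_j\ .
$$
Hence $E=\sum_j(1-q_j)s_j\partial_{s_j}$ is an Euler field. Its flow $\phi_t(s)=(e^{(1-q_j)t}s_j)_j$ exists for all $t$, so the structure is infrared complete.

\begin{proof}[Proof of Theorem \ref{thm:LG}]
(1) At $s=0$ we have $U=0$, so the residue of \eqref{eq:flat} at $z=0$ is $\frac n2-Q$. If $m$ is a monomial of degree $q$, then $\int e^{-f/z}m\,dx$ is homogeneous in $z$ of degree $q+\sum_kw_k$. The eigenvalues of $Q(0)$ are therefore the numbers $\frac{\hat c}2-q$, where $q$ runs through the degrees of a monomial basis of $\Jac(f)$. The Poincar\'e series of the complete intersection $\Jac(f)$ gives
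$$
\Tr e^{yQ(0)}=\prod_{k=1}^n\frac{\sinh\bigl((1-w_k)y/2\bigr)}{\sinh(w_ky/2)}=\mu\Bigl(1+\frac{\hat c}{24}\,y^2+O(y^4)\Bigr)\ .
$$
Comparing coefficients of $y^2$, we get $c(0)=\mu\hat c/24$. This is the known formula for the variance of a quasihomogeneous spectrum; see \cite[Ch.\ 14]{Her02}.

(2) The monomials $m_j$ are linearly independent in $\Jac(f)$ and lie in its maximal ideal. So at $s=0$ the map $X\mapsto C_X$ is injective with nilpotent values. Every trajectory tends to $0$ as $t\to-\infty$. By Corollary \ref{cor:nondegenerate} and Theorem \ref{thm:gradient}, $G$ is a K\"ahler metric on $\C^d$ and $v=-\grad c$.

Let $\omega'$ be the form of any K\"ahler metric with $v=-\grad c$. The derivation of \eqref{eq:cartan} used only this equation and closedness, so $\Lie_v\omega'=-2i\partial\dbar c$. Since $\phi_t^*\omega'\to0$ as $t\to-\infty$, integration gives $\omega'=i\partial\dbar K$, where
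\begin{equation}\label{eq:potential}
K(s)=2\int_{-\infty}^0\bigl(c(0)-c(\phi_t(s))\bigr)\,dt\ .
\end{equation}
Here the integrand and all of its derivatives in $s$ decay exponentially as $t\to-\infty$, locally uniformly in $s$, so $K$ is smooth and differentiation under the integral is justified. As $K$ does not depend on $\omega'$, we conclude that $\omega'=\omega=i\partial\dbar K$.

(3) Put $c_0=c(0)>0$. Since $c\geq0$, formula \eqref{eq:potential} gives
\begin{equation}\label{eq:growth}
K(\phi_t(s))\leq K(s)+2c_0t\qquad(t\geq0)\ .
\end{equation}
Choose a positive integer $\ell$ such that the numbers $\ell_j=\ell/(1-q_j)$ are integers, and set
$$
R(s)=\sum_j|s_j|^{2\ell_j}\ ,\qquad \psi=\frac1\ell\log(1+R)\ .
$$
Then $R\circ\phi_t=e^{2\ell t}R$. Every point with $R\geq1$ has the form $\phi_t(s)$ with $R(s)=1$ and $t\geq0$, and $\psi\geq2t$ at such a point. By \eqref{eq:growth} and the compactness of $\{R\leq1\}$, the function $K-c_0\psi$ is bounded above.

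Fix $b>c_0$. The open sets $S_a=\{b\psi<K+a\}$ are then bounded, and they exhaust $\C^d$ as $a\to\infty$. Both $K$ and $\psi$ are smooth and plurisubharmonic. The comparison principle \cite[Thm.\ 4.1]{BT} states that for two such functions $u_1,u_2$ with $\{u_1<u_2\}$ bounded, the Monge--Amp\`ere mass of $u_2$ on this set is at most that of $u_1$. Thus
$$
\int_{S_a}\omega^d\leq b^d\int_{\C^d}(i\partial\dbar\psi)^d\ .
$$
The form $\ell\cdot i\partial\dbar\psi$ is the pullback of the Fubini--Study form $i\partial\dbar\log(1+|y|^2)$ by the map $s\mapsto(s_j^{\ell_j})_j$, which has degree $\prod_j\ell_j$. Therefore
$$
\int_{\C^d}(i\partial\dbar\psi)^d=\frac{(2\pi)^d}{\ell^d}\prod_j\ell_j=\prod_{j=1}^d\frac{2\pi}{1-q_j}\ .
$$
Let $a\to\infty$ and then $b\to c_0$. The volume form is $\omega^d/d!$, and $2\pi c_0=\pi\mu\hat c/12$ by (1), so the stated bound follows.
\end{proof}

\end{document}
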